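\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}\def\E{{\mathbb E}}\def\1{{\mathbf 1}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\sc Nonparametric estimation for Hawkes processes\\ from binned counts}

\bigskip
{\bf Abstract}
\end{center}
\begin{quote}
A stationary linear Hawkes process with $d$ components and positive baseline rates is observed through its event counts in $n$ bins of fixed width. We show that the law of the counts determines all excitation kernels, for any bin width and without parametric, smoothness or tail assumptions. The kernels are estimated by a minimum-distance fit to empirical characteristic functions. Under exponential tails and for $d\ge2$, the fit attains the minimax rates. These are $\log\log n/\log n$ in Kantorovich distance and the power $s/(s+1)$ of this in $L^1$ for kernels with $s$ derivatives. For $d=1$ the Kantorovich rate is logarithmic too, but its exponent remains open. For kernels of bounded support and $d\ge2$, the branching matrix has minimax rate $n^{-1/6}$, and it is estimated at rate $n^{-1/2}$ outside an explicit exceptional set.
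\end{quote}

\medskip
\noindent{\sl 2020 Mathematics Subject Classification}. Primary 62G05; secondary 60G55, 62M09.\\
{\sl Short title}. Hawkes processes from binned counts.

\section{Introduction}

Hawkes processes, introduced by Hawkes (1971), are the standard model for events which trigger further events, such as earthquakes, market orders, neuronal spikes or infections. The triggering is described by a matrix of excitation kernels. In many applications the event times are not recorded, and one only knows how many events fell into each second, day or week. We ask whether the kernels can be recovered nonparametrically from such counts, and at what rate.

With exact event times the nonparametric theory is well developed and gives polynomial rates, see Reynaud-Bouret and Schbath (2010), Hansen, Reynaud-Bouret and Rivoirard (2015) and Donnet, Rivoirard and Rousseau (2020). Kirchner (2017) and Eichler, Dahlhaus and Dueck (2017) work with counts, but their estimators have a bias which vanishes only as the bin width tends to zero. At a fixed width the order of events within a bin is lost and the spectrum is aliased. For this case Cheysson and Lang (2022) analyse a parametric Whittle estimator, Shlomovich et al.\ (2022) propose an EM algorithm, and Zhou and Papadogeorgou (2022) prove identifiability for certain parametric kernels.

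More is known about the integrals of the kernels, which form the branching matrix. For one component, Hardiman and Bouchaud (2014) use the mean and variance of the counts in long windows. Achab et al.\ (2018) match integrated cumulants in higher dimensions, with identifiability as a hypothesis. For related count models on acyclic graphs, identifiability is studied by Qiao et al.\ (2023) and, through generating functions, by Xiang et al.\ (2024). We know of no earlier work which decides whether general kernels are identified at a fixed bin width, or which gives rates in that setting.

Our method comes from Neumann and Rei{\ss} (2009), who estimate a L\'evy measure from low-frequency increments. They fit the model to the empirical characteristic function, where the noise is of order $n^{-1/2}$ at all frequencies. The unstable passage to the logarithm is made only in the analysis, where it is applied to two members of the model. Positivity of the fitted measure then takes the place of regularisation. This approach is available here because the whole sequence of counts, although dependent, is infinitely divisible. The new difficulty is that its L\'evy measure, the law of a binned branching cluster, depends on the kernels in a complicated nonlinear way. Our main step is an explicit inversion of this dependence.

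Section 2 introduces the model and the estimator. In Section 3 we derive the inversion formulae and obtain identifiability and consistency. Section 4 contains a stability estimate, a bound for the empirical characteristic functions of all window lengths, and the upper and lower risk bounds. The risk bounds match for $d\ge2$. Section 5 comments on computation, and Section 6 contains the remaining proofs.

\section{The model, the estimator, and some elementary facts}

We use the cluster construction of Hawkes and Oakes (1974). Events have types $a\in\{1,\dots,d\}$. Immigrants of type $a$ arrive on $\R$ as a Poisson process of rate $\eta_a>0$. Every event of type $a$ has children of type $b$, whose delays form a Poisson process on $[0,\infty)$ with finite intensity measure $H_{ab}$. All these Poisson processes are independent. If $H_{ab}$ has a density $h_{ab}$, the events form the stationary Hawkes process $N$ with conditional intensities
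\[
\eta_b+\sum_a\int_{(-\infty,t)}h_{ab}(t-t')\,N_a(dt').
\]
We also allow atoms in $H_{ab}$, including at zero. Put
\[
M_{ab}:=H_{ab}([0,\infty)),\qquad m_a:=\sum_bM_{ab},\qquad \bar H_{ab}(t):=H_{ab}((t,\infty)).
\]
The parameter space $\Theta$ consists of all $\theta=(\eta,H)$ whose branching matrix $M$ has spectral radius less than one. For vectors and matrices, $|\cdot|$ is the sum of the absolute entries. The unit vectors are $e_a$, and $\1=(1,\dots,1)^\top$.

Let $Z_a$ be the cluster formed by an event of type $a$ at time zero and all its descendants. Let $|Z_a|$ be its size and $T_a$ the time of its last event. The vector of mean sizes $w_a:=\E|Z_a|$ is $w=(I-M)^{-1}\1$. Thus $\Theta$ is the increasing union of the sets
\[
\Theta(R):=\{\theta\in\Theta\mid R^{-1}\le\eta_a\le R,\ w_a\le R\text{ for all }a\},\qquad R>1.
\]
On $\Theta(R)$ we have $m_a\le R$ and
\begin{equation}\label{expmom}
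\E\exp(\lambda|Z_a|)\le2,\qquad\lambda:=1/(4R^2).
\end{equation}
Indeed, let $y^{(g)}_a$ be the logarithm of this expectation when only generations $0,\dots,g$ are counted. Then $y_a^{(0)}=\lambda$. If $y^{(g)}\le2\lambda w$, then $Mw=w-\1$ gives
\[
y^{(g+1)}_a=\lambda+\sum_bM_{ab}(e^{y_b^{(g)}}-1)\le\lambda+2\lambda(1+2\lambda R)(w_a-1)\le2\lambda w_a ,
\]
and \eqref{expmom} follows by induction. In particular, $v(\theta):=\sum_a\eta_a\E|Z_a|^2$ is bounded on $\Theta(R)$. We also note that, by Fubini's theorem, for an interval $J$ of length $|J|$ and $f\ge0$,
\begin{equation}\label{fubini}
\int_\R\E\big[f(Z_a)\,|(t+Z_a)\cap J|\big]\,dt=|J|\;\E\big[f(Z_a)|Z_a|\big].
\end{equation}

We take the bin width as the unit of time. Let $Y_j\in\N_0^d$ count the events of each type in the bin $[j,j+1)$. The observations are $Y_1,\dots,Y_n$.

A \emph{pattern} is a non-zero sequence $x=(x_j)_{j\in\Z}$ in $\N_0^d$ with finitely many non-zero terms. The numbers $\Pi_x$ of clusters with bin counts $x$ are independent Poisson variables with means
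\[
\Lambda(x):=\sum_a\eta_a\int_\R P(t+Z_a\text{ has bin counts }x)\,dt,
\]
and $Y=\sum_xx\,\Pi_x$. Hence $Y$ is infinitely divisible with the shift-invariant L\'evy measure $\Lambda$. Write $z^x=\prod_{j,a}z_{j,a}^{x_{j,a}}$, with $0^0=1$. If $|z_{j,a}|\le1$, and $z_j=\1$ outside a finite window of bins, then
\begin{equation}\label{LK}
\E[z^Y]=\exp(\Psi(z)),\qquad\Psi(z):=\sum_x(z^x-1)\Lambda(x).
\end{equation}

For $W\in\N$ and $u\in[0,2\pi]^{dW}$, let $\phi_{\theta,W}(u)$ be the characteristic function of $(Y_1,\dots,Y_W)$. Its empirical counterpart is
\[
\widehat\phi_{n,W}(u):=\frac1{n-W+1}\sum_{l=0}^{n-W}\exp\Big(i\sum_{j=1}^W\langle u_j,Y_{l+j}\rangle\Big),
\]
and we set $\widehat\phi_{n,W}:=0$ for $W>n$. Two such families are compared by
\[
D(\phi,\phi'):=\sum_{W\ge1}2^{-W}\|\phi_W-\phi'_W\|_{L^2},
\]
where the norms refer to the uniform probability measure on $[0,2\pi]^{dW}$. Given a set $\Theta_0\subset\Theta$, we choose $\widehat\theta_n=(\widehat\eta,\widehat H)\in\Theta_0$ with
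\begin{equation}\label{est}
D(\widehat\phi_n,\phi_{\widehat\theta_n})\le\inf_{\theta'\in\Theta_0}D(\widehat\phi_n,\phi_{\theta'})+n^{-1/2}.
\end{equation}
The sample space is countable, so any choice is measurable. If the true parameter $\theta$ lies in $\Theta_0$, then
\begin{equation}\label{basic}
D(\phi_{\widehat\theta_n},\phi_\theta)\le2D(\widehat\phi_n,\phi_\theta)+n^{-1/2}.
\end{equation}

\section{Identifiability and consistency}

We recover $\theta$ from $\Psi$ in three steps. The first isolates the clusters which start in bin $0$. For $z=(z_j)_{j\ge0}$ with entries in the closed unit disc, put
\[
F(z):=\sum_{x:\ x_0\ne0,\ x_j=0\ \forall j<0}z^x\Lambda(x).
\]
Listing the arguments of $\Psi$ for the bins $-W,\dots,W$, we have
\begin{equation}\label{FW}
\begin{split}
F_W(z)&:=\Psi(0,\dots,0,z_0,z_1,\dots,z_W)-\Psi(0,\dots,0,0,z_1,\dots,z_W)\\
&\phantom{:}=\sum_{x:\ x_0\ne0,\ x_{-W}=\dots=x_{-1}=0}z_0^{x_0}\cdots z_W^{x_W}\,\Lambda(x).
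\end{split}
\end{equation}
The two sums differ only in patterns which occupy both bin $0$ and a bin outside the window. These come from clusters with $T_a>W$. By \eqref{fubini},
\begin{equation}\label{trunc}
|F(z)-F_W(z)|\le2\tau_\theta(W),\qquad\tau_\theta(W):=\sum_a\eta_a\E\big[|Z_a|;\,T_a>W\big].
\end{equation}
Since $\tau_\theta(W)\to0$, the law of $Y$ determines $F$.

The second step finds $\eta$ and $M$. For $z\in\C^d$, let $B_a(z)$ be the generating function of the numbers of events of each type in $Z_a$. It satisfies $B_a=z_a\exp(\sum_bM_{ab}(B_b-1))$. With
\[
\xi_a:=\eta_aB_a,\qquad p_a:=\eta_ae^{-m_a},\qquad Q_{ab}:=M_{ab}/\eta_b
\]
this becomes
\begin{equation}\label{xi}
\xi_a(z)=p_az_a\exp\Big(\sum_bQ_{ab}\xi_b(z)\Big).
\end{equation}
A cluster starts in the bin of its immigrant. Therefore
\begin{equation}\label{S}
S(z):=F(z,z,\dots)=\sum_a\xi_a(z)=\sum_ap_az_a+\sum_{a,b}p_ap_bQ_{ab}z_az_b+O(|z|^3).
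\end{equation}
This yields $p_a$, $Q_{aa}$ and $Q_{ab}+Q_{ba}$, but not yet the direction of the excitation. Consider the curve
\begin{equation}\label{curve}
z^b(y):=p_b^{-1}ye^{-Q_{bb}y}e_b,\qquad\text{on which}\quad\xi(z^b(y))=ye_b
\end{equation}
for small $y\in\C$, by \eqref{xi} and the inverse function theorem. For $a\ne b$, differentiating \eqref{xi} with respect to $z_a$ at $z^b(y)$ gives
\[
\partial_a\xi_a=p_ae^{Q_{ab}y},\qquad\partial_a\xi_b=y(Q_{ba}\partial_a\xi_a+Q_{bb}\partial_a\xi_b),
\]
while the other components have derivative zero. With $U_{ba}:=Q_{ba}-Q_{bb}$ we obtain
\begin{equation}\label{direction}
p_a^{-1}(1-Q_{bb}y)\,\partial_aS(z^b(y))=e^{Q_{ab}y}(1+U_{ba}y).
\end{equation}
The left-hand side is known, and the coefficient of $y^3$ in its logarithm is $U_{ba}^3/3$. Hence $Q$ is determined.

Next, $m_a=\sum_bQ_{ab}p_be^{m_b}$. Let $m'$ belong to another parameter with the same $p$ and $Q$. The inequality $e^{m_b}-e^{m'_b}\le e^{m_b}(m_b-m_b')$ gives $(I-M)(m-m')\le0$ componentwise. As $(I-M)^{-1}$ has non-negative entries, $m\le m'$, and by symmetry $m=m'$. So $\eta_a=p_ae^{m_a}$ and $M_{ab}=Q_{ab}\eta_b$ are determined.

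The third step looks inside the bins. For $j\ge1$ and $z\in\C^d$ put
\[
L_{a,j}(z):=\frac{\partial}{\partial\zeta}F(\zeta e_a,0,\dots,0,z,z,\dots)\Big|_{\zeta=0},
\]
where $z$ is used from bin $j$ onwards. This selects the clusters whose immigrant has type $a$, arrives at a time $t\in[0,1)$, and has no child before time $j$. All other events of such a cluster lie in bins with the same argument $z$. A child of type $b$ therefore contributes the factor $B_b(z)$, wherever its descendants fall. Given $t$, the expected contribution is
\[
\exp\Big(-\sum_bH_{ab}([0,j-t))\Big)\exp\Big(\sum_b(B_b(z)-1)H_{ab}([j-t,\infty))\Big).
\]
We integrate against $\eta_a\,dt$ and take $z=z^b(\eta_by)$, for which $B(z)=ye_b$. This gives, for small $y$,
\begin{equation}\label{key}
\int_{j-1}^j\exp\big(y\bar H_{ab}(t)\big)\,dt=p_a^{-1}L_{a,j}\big(z^b(\eta_by)\big).
\end{equation}
Thus the counts determine the distribution of $\bar H_{ab}(t)$ for $t$ uniform on $[j-1,j)$. A non-increasing right-continuous function is determined by this distribution. We have proved the following result.

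\begin{thm}\label{ident}
If $\theta,\theta'\in\Theta$ give the same law to $(Y_j)_{j\in\Z}$, then $\theta=\theta'$.
\end{thm}

For estimation we prevent mass from escaping to infinite delays. No speed of decay is needed, so power-law kernels are covered.

\begin{thm}\label{cons}
Let $\Theta_0\subset\Theta(R)$ satisfy $\lim_{t\to\infty}\sup_{\theta\in\Theta_0}|\bar H(t)|=0$. Then the estimator \eqref{est} satisfies, for every $T>0$,
\[
\lim_{n\to\infty}\sup_{\theta\in\Theta_0}\E_\theta\Big[|\widehat\eta-\eta|+|\widehat M-M|+\int_0^T\big|\widehat H((t,\infty))-\bar H(t)\big|\,dt\Big]=0 .
\]
In particular, $\widehat H_{ab}$ converges weakly to $H_{ab}$ in probability.
\end{thm}

\begin{rem}\label{cumul}
Finitely many orders of moments cannot replace the characteristic function. For $d\ge2$ and every $k$, Section \ref{Plower} provides two different models with $C^\infty$ kernels whose counts have the same joint cumulants up to order $k$. In particular, methods based on the spectrum of the counts cannot identify general kernels.
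\end{rem}

\section{Optimal rates of convergence}

\subsection{Stability of the inversion}

Since both $\widehat\theta_n$ and $\theta$ belong to the model, the formulae of Section 3 hold for both. In view of \eqref{basic}, the risk bounds reduce to a deterministic estimate. We write
\[
\varrho(\theta,\theta'):=\sup\big\{|F_\theta(z)-F_{\theta'}(z)|\ \big|\ |z_{j,a}|\le1/2\text{ for all }j,a\big\}.
\]

\begin{prop}\label{stab}
There is a constant $C>1$, depending only on $d$ and $R$, with the following properties for all $\theta,\theta'\in\Theta(R)$ and $\varrho=\varrho(\theta,\theta')$.
\begin{itemize}
\item[(i)] $\varrho\le C^WD(\phi_\theta,\phi_{\theta'})+2\tau_\theta(W)+2\tau_{\theta'}(W)$ for all $W\ge1$.
\item[(ii)] $|\eta-\eta'|+|M-M'|\le C\varrho^{1/3}$.
\item[(iii)] For integers $j,k\ge1$ and $\beta\ge\max\{k^{-2},\bar H_{ab}(j-1),\bar H'_{ab}(j-1)\}$,
\[
\int_{j-1}^j|\bar H_{ab}(t)-\bar H'_{ab}(t)|\,dt\le C\beta\big(k^{-1}+(Ck)^{3k}\varrho^{1/3}\big).
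\]
\end{itemize}
\end{prop}

\subsection{Estimating the characteristic functions}

The stochastic error has parametric order, over all window lengths together and however slowly the kernels decay.

\begin{thm}\label{ecf}
For all $\theta\in\Theta$ and $n\ge1$,
\[
\big(\E_\theta[D(\widehat\phi_n,\phi_\theta)^2]\big)^{1/2}\le8\big(1+v(\theta)^{1/2}\big)n^{-1/2}.
\]
\end{thm}

\subsection{Upper risk bounds}

For general kernels we use the Kantorovich loss
\[
\ell(H,H'):=\sum_{a,b}\int_0^\infty|\bar H_{ab}(t)-\bar H'_{ab}(t)|\,dt=\sum_{a,b}\sup_f\int f\,d(H_{ab}-H'_{ab}),
\]
where $f$ runs through the $1$-Lipschitz functions with $f(0)=0$. For $R>1$, $\gamma>0$ and integers $s,A\ge1$ we consider three classes.
\begin{itemize}
\item[\bf(a)] {\bf Exponential tails.} $\cA=\cA(R,\gamma)$ consists of the $\theta\in\Theta(R)$ with $\int e^{\gamma t}H_{ab}(dt)\le R$ for all $a,b$.
\item[\bf(b)] {\bf Smooth kernels.} $\cB=\cB(R,\gamma,s)$ consists of the $\theta\in\cA$ having densities $h_{ab}$ whose $s$th weak derivatives on $(0,\infty)$ have $L^1$-norm at most $R$.
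\item[\bf(c)] {\bf Bounded support.} $\cC=\cC(R,A)$ consists of the $\theta\in\Theta(R)$ with all $H_{ab}$ supported in $[0,A]$.
\end{itemize}
We call $\theta$ \emph{exceptional} if there are types $a\ne b$ with
\[
M_{ab}+M_{ba}>0,\qquad\frac{M_{aa}}{\eta_a}=\frac{M_{ab}}{\eta_b},\qquad\frac{M_{ba}}{\eta_a}=\frac{M_{bb}}{\eta_b}.
\]
The two equations say that $U_{ab}=U_{ba}=0$. Finally, put
\[
r_n:=\frac{\log\log n}{\log n}.
\]

\begin{thm}\label{upper}
Let $d\ge1$ and let $\widehat\theta_n$ be given by \eqref{est}.
\begin{itemize}
\item[\bf(a)] If $\Theta_0\subset\cA$, then $\sup_{\theta\in\Theta_0}\E_\theta\,\ell(\widehat H,H)=O(r_n)$.
\item[\bf(b)] If $\Theta_0\subset\cB$, then $\sup_{\theta\in\Theta_0}\E_\theta\|\widehat h-h\|_{L^1}=O(r_n^{s/(s+1)})$.
\item[\bf(c)] If $\Theta_0\subset\cC$, then
\[
\sup_{\theta\in\Theta_0}\E_\theta\big[|\widehat\eta-\eta|+|\widehat M-M|\big]=O(n^{-1/6}).
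\]
At each non-exceptional $\theta\in\Theta_0$ this risk is $O(n^{-1/2})$. For $d=1$ it is $O(n^{-1/2})$ uniformly.
\end{itemize}
\end{thm}

\subsection{Lower risk bounds}

For $d\ge2$ none of the three uniform rates can be improved. For $d=1$ we exclude polynomial rates for the kernel.

\begin{thm}\label{lower}
Fix $d$, $R>1$, $\gamma>0$ and $s,A\ge1$. There is $c>0$ such that the following holds, with infima over all estimators based on $Y_1,\dots,Y_n$. If $d\ge2$, then
\begin{align*}
\textbf{(a)}\quad&\liminf_{n\to\infty}\inf_{\widetilde H}\sup_{\theta\in\cA}P_\theta\big(\ell(\widetilde H,H)\ge c\,r_n\big)>0,\\
\textbf{(b)}\quad&\liminf_{n\to\infty}\inf_{\widetilde h}\sup_{\theta\in\cB}P_\theta\big(\|\widetilde h-h\|_{L^1}\ge c\,r_n^{s/(s+1)}\big)>0,\\
\textbf{(c)}\quad&\liminf_{n\to\infty}\inf_{\widetilde M}\sup_{\theta\in\cC}P_\theta\big(|\widetilde M-M|\ge c\,n^{-1/6}\big)>0.
\end{align*}
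Here (a) remains true over $\cB$, and (c) remains true over the absolutely continuous kernels in $\cC$. If $d=1$, then (a) holds over $\cA$ with $(\log n)^{-3}$ in place of $r_n$.
\end{thm}

\subsection{Discussion}

Formula \eqref{key} explains the rate $r_n$. The number of children born after a bin boundary is Poisson, with a mean that depends on the unobserved position of the parent in its bin. We thus face a Poisson mixture problem, where such rates are familiar, see Hengartner (1997) and Miao et al.\ (2024). The passage from moments to the Kantorovich distance by polynomial approximation, and moment matching in the lower bound, are also known techniques, cf.\ Kong and Valiant (2017). Here, however, parents and children are not observed as such, and the target is the quantile function of the mixing law. Where a kernel is small, the mixing law is concentrated. This is why smoothness does not improve the rate for $\ell$.

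The rate $n^{-1/6}$ comes from \eqref{direction}. Near an exceptional parameter, the sign of $U_{ba}$ may be visible only through its cube. A similar degeneracy governs the minimax rates for finite mixtures, see Heinrich and Kahn (2018).

As in Neumann and Rei{\ss} (2009), the fit involves no bandwidth or cut-off. The window $W$ and the degree $k$ in Proposition \ref{stab} are chosen only in the proofs. The fit does use the class $\Theta_0$, but for case (a) this can be avoided. Take the smallest integer $R'\ge2$ for which $\cA(R',1/R')$ contains a parameter $\widetilde\theta$ with $D(\widehat\phi_n,\phi_{\widetilde\theta})\le n^{-1/4}$, and use that parameter (or any, if there is none). These classes increase with $R'$. If one of them contains $\theta$, then by Theorem \ref{ecf}, with probability tending to one, it also contains $\widetilde\theta$ and $D(\phi_{\widetilde\theta},\phi_\theta)\le2n^{-1/4}$. Inequality \eqref{ellbound} below then gives $\ell(\widetilde H,H)=O_P(r_n)$.

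We do not determine the exact Kantorovich rate for $d=1$, which lies between $(\log n)^{-3}$ and $r_n$. The sharp lower bound uses children which have no offspring, and this requires a second type. Vanishing baseline rates, inhibition, and rates under heavy tails are not treated either.

\section{Implementation}

We add some comments on computation; no numerical study is reported. The terms with $W>\log_2n$ contribute at most $4/n$ to $D$ and may be dropped. The remaining ones are found from $\Psi(z)=\sum_a\eta_a\int(G_a(t)-1)\,dt$, where the generating functions $G_a(t)$ of the binned clusters $t+Z_a$ satisfy
\[
G_a(t)=z_{\lfloor t\rfloor,a}\exp\Big(\sum_b\int\big(G_b(t+t')-1\big)H_{ab}(dt')\Big)
\]
and equal one to the right of the window.

The kernels may be discretised. If every delay is changed by at most $\delta$, each event of a cluster $Z$ moves by at most $\delta|Z|$. The counts in $W$ consecutive bins change only if some event lies this close to one of the $W+1$ endpoints. Integrating over the time of the immigrant gives
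\begin{equation}\label{perturb}
P\big((Y_1,\dots,Y_W)\text{ changes}\big)\le2(W+1)\,v(\theta)\,\delta .
\end{equation}
Rounding delays down to a grid of mesh $n^{-1/2}$ therefore changes $D$ by $O(n^{-1/2})$. It also preserves $\cA$ and $\cC$, so the rates are unaffected. Over $\cC$ this leaves a finite-dimensional, though non-convex, minimisation.

Starting values for $\eta$ and $M$ can be obtained by inserting the empirical generating function into \eqref{FW}, \eqref{S} and \eqref{direction}. This plug-in rule relies on empty bins and will be poor when the counts are large. The constants in our upper bounds deteriorate in that case as well.

\section{Proofs}

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d$ and on the parameters of the class considered.

\subsection{Proof of Proposition \ref{stab}}\label{Pstab}

\emph{Proof of (i).} Put $V=2W+1$ and $D=D(\phi_\theta,\phi_{\theta'})$. Let $z$ range over the polydisc of radius $1/2$ for the bins $-W,\dots,W$. By stationarity and Parseval's identity, the probability mass functions of the counts in this window are at $\ell^2$-distance at most $2^VD$. The Cauchy--Schwarz inequality gives
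\[
|e^{\Psi_\theta(z)}-e^{\Psi_{\theta'}(z)}|\le(4/3)^{dV/2}\,2^VD .
\]
By \eqref{fubini}, the patterns meeting the window have $\Lambda$-mass at most $dR^2V$. Hence $|\Psi_\theta|,|\Psi_{\theta'}|\le2dR^2V$, and
\[
|e^{\Psi_\theta-\Psi_{\theta'}}-1|\le\eps:=C^VD .
\]
Suppose $\eps\le1/2$. The difference $\Psi_\theta-\Psi_{\theta'}$ is continuous on the polydisc and real at its centre. It is therefore the principal logarithm of its exponential, and has modulus at most $2\eps$. If $\eps>1/2$, its modulus is at most $4dR^2V\le8dR^2V\eps$. In both cases \eqref{FW} yields
\begin{equation}\label{FWbound}
\sup_{|z_{j,a}|\le1/2}|F_{\theta,W}(z)-F_{\theta',W}(z)|\le C^WD .
\end{equation}
Together with \eqref{trunc} this proves (i).

\medskip
\emph{Proof of (ii).} Let $\mathbf c$ be the vector of Taylor coefficients of $S$ of degree at most four. Its entries lie in $[0,dR]$, and they include $p_a\ge e^{-R}/R$. Put $\delta=|\mathbf c-\mathbf c'|$. Cauchy's estimates give $\delta\le C\varrho$, and we have $\varrho\le2dR$.

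By \eqref{S}, the numbers $Q_{aa}$ and $Q_{ab}+Q_{ba}$ are polynomials in $\mathbf c$ and $1/p_1,\dots,1/p_d$. So are the coefficients up to $y^3$ of the left-hand side of \eqref{direction}. Its constant term is one, so the same holds for its logarithm, and hence for $U_{ba}^3$. Therefore
\begin{equation}\label{lip}
|p_a-p_a'|+|Q_{aa}-Q'_{aa}|+|Q_{ab}+Q_{ba}-Q'_{ab}-Q'_{ba}|+|U_{ba}^3-U_{ba}'^{\,3}|\le C\delta .
\end{equation}
For real $U,U'$ we have
\begin{equation}\label{cube}
|U^3-U'^3|\ge|U-U'|\max\big\{\tfrac14(U-U')^2,\ \tfrac34U^2\big\}.
\end{equation}
It follows that $\eps:=|p-p'|+|Q-Q'|\le C\delta^{1/3}$.

From $m_a=\sum_bQ_{ab}p_be^{m_b}$ and the convexity of the exponential function,
\[
m_a-m_a'\le\sum_bQ_{ab}p_b(e^{m_b}-e^{m_b'})+C\eps\le\sum_bM_{ab}(m_b-m'_b)+C\eps .
\]
Multiplying by $(I-M)^{-1}$ gives $m-m'\le C\eps w$. By symmetry $|m-m'|\le C\eps$, and so
\begin{equation}\label{back}
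|\eta-\eta'|+|M-M'|\le C\big(|p-p'|+|Q-Q'|\big)\le C\delta^{1/3}.
\end{equation}
This proves (ii).

\medskip
\emph{Proof of (iii).} For $|y|\le y_0:=e^{-2R}/2$, the point
\[
z^b(\eta_by)=y\exp(m_b-M_{bb}y)\,e_b
\]
has norm at most $1/2$. By the identity theorem, \eqref{key} holds on this whole disc. The function $L_{a,j}$ is bounded by $R$ on the unit polydisc, so it is Lipschitz with constant $C$ on the polydisc of radius $1/2$. There, Cauchy's estimate in $\zeta$ gives $|L_{a,j}-L'_{a,j}|\le2\varrho$. Hence, by (ii), the right-hand sides of \eqref{key} for $\theta$ and $\theta'$ differ by at most $C\varrho^{1/3}$ for $|y|\le y_0$, uniformly in $j$. Cauchy's estimate in $y$ now gives
\begin{equation}\label{moments}
\Big|\int_{j-1}^j\big(\bar H_{ab}(t)^l-\bar H'_{ab}(t)^l\big)\,dt\Big|\le C\,l!\,y_0^{-l}\varrho^{1/3},\qquad l\ge1.
\end{equation}

The functions $g_1=\bar H_{ab}/\beta$ and $g_2=\bar H'_{ab}/\beta$ are non-increasing and map $[j-1,j]$ into $[0,1]$. The monotone coupling is optimal on the line, so Kantorovich--Rubinstein duality gives
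\[
\int_{j-1}^j|g_1-g_2|=\sup_f\int_{j-1}^j\big(f(g_1)-f(g_2)\big),
\]
the supremum being over $1$-Lipschitz functions on $[0,1]$ with $f(0)=0$.

We use two classical facts, see DeVore and Lorentz (1993). By Jackson's theorem, each such $f$ is within $C/k$ on $[0,1]$ of a polynomial $P$ of degree at most $k$. By Bernstein's bound on the growth of polynomials off an interval, $|P|\le7^k\max_{[0,1]}|P|$ on the complex unit disc. The coefficients of $P$ are therefore at most $C7^k$ in modulus, and \eqref{moments} yields
\[
\int_{j-1}^j|g_1-g_2|\le\frac Ck+C7^k\sum_{l=1}^k\beta^{-l}\,l!\,y_0^{-l}\varrho^{1/3}.
\]
Since $\beta^{-l}l!\le k^{3k}$, assertion (iii) follows.\qed

\subsection{Proof of Theorem \ref{ecf}}

The Poincar\'e inequality for Poisson processes (Last and Penrose 2018, Theorem 18.7) states that a square-integrable function $f$ of $\Pi=(\Pi_x)$ satisfies
\[
\E|f(\Pi)-\E f(\Pi)|^2\le\sum_x\Lambda(x)\,\E|f(\Pi+\delta_x)-f(\Pi)|^2 .
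\]
We apply it to $\widehat\phi_{n,W}(u)$ with $W\le n/2$, which has mean $\phi_{\theta,W}(u)$. Put $|x|_n=\sum_{j=1}^n|x_j|$. Adding the pattern $x$ changes at most $W|x|_n$ summands, each by at most $2$. So $\widehat\phi_{n,W}(u)$ changes by at most $4W|x|_n/n$. By \eqref{fubini}, $\sum_x|x|_n^2\Lambda(x)\le n\,v(\theta)$. Hence
\[
\E|\widehat\phi_{n,W}(u)-\phi_{\theta,W}(u)|^2\le16W^2v(\theta)/n\qquad\text{for all }u.
\]
For $W>n/2$ the difference is at most $2\le4Wn^{-1/2}$. We integrate over $u$ and conclude by Minkowski's inequality and $\sum_WW2^{-W}=2$.\qed

\medskip
With \eqref{basic} we obtain, for every $\Theta_0\subset\Theta(R)$,
\begin{equation}\label{fit}
\sup_{\theta\in\Theta_0}\E_\theta D(\phi_{\widehat\theta_n},\phi_\theta)\le Cn^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{cons}}

By \eqref{expmom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tau}
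\tau_\theta(W)\le C\max_aP(T_a>W)^{1/2}.
\end{equation}
If $T_a>W$, then $|Z_a|>\sqrt W$ or some delay in $Z_a$ exceeds $\sqrt W$. The expected number of such delays is at most $R|\bar H(\sqrt W)|$. Thus
\[
P(T_a>W)\le RW^{-1/2}+R|\bar H(\sqrt W)|,
\]
and $\tau_\theta(W)\to0$ uniformly on $\Theta_0$. Proposition \ref{stab}(i) and \eqref{fit} give $\sup_{\Theta_0}\E_\theta\varrho(\widehat\theta_n,\theta)\to0$, on letting first $n$ and then $W$ tend to infinity. Now apply (ii), and (iii) with $\beta=R$, letting first $n$ and then $k$ tend to infinity.\qed

\subsection{Proof of Theorem \ref{upper}}

\emph{Proof of (a).} Put $\gamma'=\gamma/(2dR^2)$ and $\Gamma_{ab}=\int e^{\gamma't}H_{ab}(dt)$. By convexity $\Gamma_{ab}\le M_{ab}+R\gamma'/\gamma$, so that $\Gamma w\le w-\frac12\1$. Summing over generations,
\[
\E\sum_{t\in Z_a}e^{\gamma't}=\sum_{g\ge0}(\Gamma^g\1)_a\le2\sum_{g\ge0}\big(\Gamma^g(w-\Gamma w)\big)_a\le2R .
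\]
Markov's inequality and \eqref{tau} give $\tau_\theta(W)\le Ce^{-\gamma'W/2}$ on $\cA$.

Let $\theta,\theta'\in\cA$ and $D=D(\phi_\theta,\phi_{\theta'})\le2$. By Theorem \ref{ident} we may assume $D>0$. In Proposition \ref{stab}(i), with its constant $C$, take $W=1+\lfloor\log(2/D)/(2\log C)\rfloor$. This shows that $\varrho\le CD^\kappa$ for some $\kappa\in(0,1/2]$ depending only on the class.

We apply part (iii) with $\beta_j=Re^{-\gamma(j-1)}$ to those $j$ for which $\beta_j\ge k^{-2}$. Every other interval contributes at most $\beta_j$, and these contributions sum to at most $Ck^{-2}$. Hence, for all $k\ge1$,
\begin{equation}\label{ellbound}
\ell(H,H')\le C\big(k^{-1}+(Ck)^{3k}D^{\kappa/3}\big).
\end{equation}
By \eqref{fit} and Jensen's inequality, the risk is at most $C(k^{-1}+(Ck)^{3k}n^{-\kappa/6})$. For $k=\lceil\kappa/(36r_n)\rceil$ we have $(Ck)^{3k}=n^{\kappa/12+o(1)}$, and (a) follows.

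\medskip
\emph{Proof of (b).} Choose $K\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,s-1$. For $\theta,\theta^*\in\cB$, put $g=h_{ab}-h^*_{ab}$. For $\delta>0$, integration by parts gives
\[
g_\delta(t):=\int K(y)g(t+\delta y)\,dy=\delta^{-1}\int K'(y)\,(\bar H_{ab}-\bar H^*_{ab})(t+\delta y)\,dy .
\]
Thus $\|g_\delta\|_{L^1}\le C\ell(H,H^*)/\delta$, while Taylor's formula gives $\|g-g_\delta\|_{L^1}\le C\delta^s$. Optimising over $\delta$, we get
\begin{equation}\label{interp}
\|h-h^*\|_{L^1}\le C\,\ell(H,H^*)^{s/(s+1)}.
\end{equation}
Now (b) follows from (a) and Jensen's inequality.

\medskip
\emph{Proof of (c).} On $\cC$, successive event times in a cluster are at most $A$ apart. Take $W=4A$. A cluster contributing to \eqref{FW} must then start in bin $0$. If it has at most four events, all of them lie in the bins $0,\dots,W$. Otherwise at least five of them do. So $S(z)$ and $F_W(z,z,\dots)$ have the same Taylor coefficients up to degree four. By \eqref{FWbound} and Cauchy's estimates,
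\[
\delta=|\mathbf c-\mathbf c'|\le CD(\phi_\theta,\phi_{\theta'})\qquad\text{for }\theta,\theta'\in\cC .
\]
The rate $n^{-1/6}$ follows from \eqref{back} and \eqref{fit}.

Let $\theta$ be non-exceptional and $a\ne b$. If $U_{ba}\ne0$, then \eqref{lip} and \eqref{cube} give $|Q_{ba}-Q'_{ba}|\le C(\theta)\delta$. The bound for the sum in \eqref{lip} gives the same for $Q_{ab}$. The case $U_{ab}\ne0$ is symmetric. In the remaining case $Q_{ab}=Q_{ba}=0$, and the non-negative numbers $Q'_{ab},Q'_{ba}$ have sum at most $C\delta$. Thus $|p-p'|+|Q-Q'|\le C(\theta)\delta$. For $d=1$ this holds with a uniform constant, by \eqref{lip}. The first inequality in \eqref{back}, together with \eqref{fit}, completes the proof.\qed

\subsection{Proof of Theorem \ref{lower}}\label{Plower}

We use the two-point method, see Tsybakov (2009, Chapter 2). Suppose two parameters are at distance at least $2\eps$, and the laws of $(Y_1,\dots,Y_n)$ are at total variation distance $\mathrm{TV}$. Then under one of them, any given estimator errs by at least $\eps$ with probability at least $(1-\mathrm{TV})/2$.

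If $\Lambda$ and $\Lambda^*$ agree on all patterns with at most $k$ events, we may use the same $\Pi_x$ for these patterns in both models. The observations then coincide unless a larger cluster meets the bins $1,\dots,n$. By \eqref{fubini},
\begin{equation}\label{TV}
\mathrm{TV}\le n\sum_a\Big(\eta_a\E_\theta\big[|Z_a|;\,|Z_a|>k\big]+\eta^*_a\E_{\theta^*}\big[|Z_a|;\,|Z_a|>k\big]\Big).
\end{equation}

\medskip
\emph{Proof of (a) and (b) for $d\ge2$.} Let $\eta=\1$, and let all kernels except $H_{12}$ vanish. We take $\bar H_{12}=q$, where $q$ is smooth and non-increasing, $q(0)=\mu\le1$, and $q=0$ on $[1,\infty)$. Consider the pattern with one event of type $1$ in bin $0$ and with $l_0,l_1$ events of type $2$ in the bins $0,1$. Its $\Lambda$-mass is
\[
\frac{e^{-\mu}}{l_0!\,l_1!}\int_0^1(\mu-q(t))^{l_0}q(t)^{l_1}\,dt .
\]
Up to shifts, these are the only patterns whose mass depends on $q$. We shall construct two such functions with
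\begin{equation}\label{match}
\int_0^1P(q(t))\,dt=\int_0^1P(q^*(t))\,dt\qquad\text{for all polynomials $P$ of degree}\le k.
\end{equation}
Then the L\'evy measures agree on patterns with at most $k+1$ events. Since $|Z_1|-1$ is Poisson with mean $\mu$, \eqref{TV} gives $\mathrm{TV}\le Cn/k!$. Let $k$ be the smallest integer with $k!\ge n^2$. Then $\mathrm{TV}\to0$ and $k\asymp1/r_n$.

Put $\eps=k^{-s/(s+1)}$ and $\omega=k\eps=k^{1/(s+1)}$, so that $\eps\omega^s=1$. Choose a smooth non-decreasing function $\alpha:[0,1]\to[0,\pi]$ which equals $0$ near $0$, equals $\pi$ near $1$, and satisfies
\[
\alpha(t)=\pi/2+\eps(t-1/2)\qquad\text{on }J:=[1/4,3/4].
\]
We take $\alpha=(1-\eps)\alpha_0+\eps\alpha_1$, where $\alpha_0,\alpha_1$ are fixed functions of this kind with slopes $0$ and $1$ on $J$. Each derivative of $\alpha$ is then bounded uniformly in $k$. Our first function is $q:=\mu(1+\cos\alpha)/2$.

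Fix a non-zero $\psi\in C_c^\infty(-1/8,1/8)$ with $0\le\psi\le1/4$, and put
\[
g_0(y):=\eps^{-1}\psi\big((y-\pi/2)/\eps\big)\cos(2ky),\qquad y\in[0,\pi].
\]
Let $g_1$ be the orthogonal projection of $g_0$ in $L^2[0,\pi]$ onto the span of $\cos(ly)$, $0\le l\le k$. Its coefficients are bounded by values of the Fourier transform of $\psi$ at the points $(2k\pm l)\eps\ge\omega$, up to a constant factor. Since $\omega$ is a positive power of $k$, the function $g_1$ and each of its derivatives tend to zero uniformly, faster than any power of $k$. Define
\[
\Phi(t):=t+\int_0^{\alpha(t)}(g_0-g_1)(y)\,dy .
\]
Then $\Phi(t)=t$ near $0$ and near $1$, and
\begin{equation}\label{Phi}
\Phi'(t)=1+(-1)^k\psi(t-\tfrac12)\cos\big(2\omega(t-\tfrac12)\big)-g_1(\alpha(t))\alpha'(t).
\end{equation}
For large $k$ we have $1/2\le\Phi'\le3/2$. So $\Phi$ is a diffeomorphism of $[0,1]$, and $\sup_t|\Phi(t)-t|=O(1/\omega)$. Our second function is $q^*:=q\circ\Phi^{-1}$. For $P$ of degree at most $k$,
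\[
\int_0^1\big(P(q^*)-P(q)\big)=\int_0^1P(q)(\Phi'-1)=\int_0^\pi P\Big(\frac{\mu(1+\cos y)}2\Big)(g_0-g_1)(y)\,dy=0,
\]
which is \eqref{match}.

We check that both models lie in $\cB$. The derivative of $q$ of order $s+1$ is bounded by $C\mu$. Outside $J$, each derivative of $\Phi$ is bounded uniformly in $k$, so the same bound holds for $q^*$ outside $\Phi(J)$. On $J$ we have $|q^{(l)}|\le\mu\eps$ and $|\Phi^{(l)}|\le C\omega^{l-1}$ for $1\le l\le s+1$. The map $y\mapsto\omega\Phi(y/\omega)$ thus has bounded derivatives of these orders and slope at least $1/2$. Inverting it gives $|(\Phi^{-1})^{(l)}|\le C\omega^{l-1}$. By the chain rule,
\[
|(q^*)^{(s+1)}|\le C\mu\eps\omega^s=C\mu\qquad\text{on }\Phi(J).
\]
For a sufficiently small fixed $\mu$, the kernels $h=-q'$ and $h^*=-(q^*)'$ therefore define elements of $\cB$.

It remains to separate them. Since $h^*(\Phi(t))\Phi'(t)=h(t)$,
\[
\|h-h^*\|_{L^1}=\int_0^1|h(\Phi(t))\Phi'(t)-h(t)|\,dt .
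\]
For $t\in[3/8,5/8]$ and large $k$, both $t$ and $\Phi(t)$ lie in $J$, where $h=\frac12\mu\eps(1+O(\eps^2))$. By \eqref{Phi}, $\int_{3/8}^{5/8}|\Phi'-1|$ tends to $\frac2\pi\int\psi>0$. Hence
\[
\|h-h^*\|_{L^1}\ge c\eps\asymp r_n^{s/(s+1)},
\]
which proves (b). By \eqref{interp}, $\ell(H,H^*)\ge c/k\asymp r_n$. This proves (a) over $\cB$, and therefore over $\cA$.

The same pair justifies Remark \ref{cumul}. By \eqref{LK}, the joint cumulants of $Y$ are the mixed moments of $\Lambda$. Those of order at most $k$ are integrals of polynomials in $q$ of degree at most $k$, so they agree by \eqref{match}.

\medskip
\emph{Proof of (c).} It suffices to treat $d=2$, since further types can be added as independent Poisson processes. Fix $q_0>0$ with $1-2q_0>1/R$, and put
\[
p_1=p_2=e^{-2q_0},\qquad Q_\eps=\begin{pmatrix}q_0&q_0+\eps\\q_0-\eps&q_0\end{pmatrix}.
\]
At $\eps=0$ the equations $\eta_a=p_a\exp((Q_\eps\eta)_a)$ have the solution $\eta=\1$, with invertible Jacobian $I-Q_0$. So they have a smooth solution $\eta(\eps)$ for small real $\eps$. Set $M_{ab}=(Q_\eps)_{ab}\eta_b(\eps)$, and let $H_{ab}$ be the point mass $M_{ab}$ at zero. This defines $\theta_\eps\in\cC$ with the prescribed $p$ and $Q$. Since $M_{12}/M_{22}=1+\eps/q_0$, we have $|M(\eps)-M(-\eps)|\ge c|\eps|$.

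Every cluster now lies in one bin. The number of clusters in a given bin with counts $x\in\N_0^2\setminus\{0\}$ is Poisson, and its mean $\nu_\eps(x)$ is the coefficient of $z^x$ in $S$. Differentiating \eqref{xi} with respect to $\eps$ at zero gives
\[
\dot\xi_1=\xi_1(q_0\dot S+\xi_2),\qquad\dot\xi_2=\xi_2(q_0\dot S-\xi_1).
\]
Adding these equations yields $\dot S=q_0S\dot S$, so $\dot S=0$ as a power series. The odd function $\eps\mapsto\nu_\eps(x)-\nu_{-\eps}(x)$ therefore vanishes to third order at zero.

By induction in \eqref{xi}, $\nu_\eps(x)$ is a homogeneous polynomial of degree $|x|-1$ in the entries of $Q_\eps$, with non-negative coefficients. Let $\beta\in(0,1)$ and $|\eps|\le\beta q_0$. Then $|\nu_\eps(x)|\le(1+\beta)^{|x|}\nu_0(x)$ for complex $\eps$, and $\nu_\eps(x)\ge(1-\beta)^{|x|}\nu_0(x)$ for real $\eps$. The Schwarz lemma gives
\[
|\nu_\eps(x)-\nu_{-\eps}(x)|\le2\Big(\frac{|\eps|}{\beta q_0}\Big)^3(1+\beta)^{|x|}\nu_0(x).
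\]
Consequently, for real $\eps$,
\[
\chi(\eps):=\sum_x\big(\nu_\eps(x)^{1/2}-\nu_{-\eps}(x)^{1/2}\big)^2\le\frac{4\eps^6}{(\beta q_0)^6}\sum_x\Big(\frac{(1+\beta)^2}{1-\beta}\Big)^{|x|}\nu_0(x).
\]
By \eqref{expmom}, the last sum is finite for a small fixed $\beta$. The Hellinger affinity of the two families of Poisson variables in $n$ bins equals $\exp(-n\chi(\eps)/2)$. For $\eps=n^{-1/6}$ it is bounded away from zero. The observations are functions of these variables, so $\mathrm{TV}$ stays bounded away from one. This proves (c).

If the point masses are spread uniformly over $[0,n^{-2}]$, then $M$ is unchanged, and by \eqref{perturb} $\mathrm{TV}$ changes by $O(1/n)$. So (c) also holds for absolutely continuous kernels.

\medskip
\emph{Proof for $d=1$.} Let $\eta=1$, $k=\lceil16R^2\log n\rceil$ and $K=k^2+2$. We use the construction behind the theorem of Hobby and Rice (1965). For $\sigma$ on the Euclidean unit sphere of $\R^K$, cut $[0,1/k]$ into consecutive intervals of lengths $\sigma_l^2/k$. Let $g_\sigma$ equal the sign of $\sigma_l$ on the $l$th interval, and put $h_\sigma=\mu k(1+g_\sigma)$ on $[0,1/k]$. These kernels have mass at most $2\mu$, so they define elements of $\cA$ for a small fixed $\mu$.

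A cluster with at most $k$ events lasts less than one unit of time and occupies at most two adjacent bins. Up to shifts there are at most $k^2$ such patterns. Their masses depend continuously on $\sigma$. Indeed, $\sigma\mapsto h_\sigma$ is continuous in $L^1$, and clusters with kernels $h,h^*$ can be coupled to differ with probability at most $R\|h-h^*\|_{L^1}$.

By the Borsuk--Ulam theorem, a continuous map from this sphere to $\R^{K-1}$ takes the same value at some pair of antipodal points. So there is $\sigma$ such that the L\'evy measures of $h_\sigma$ and $h_{-\sigma}$ agree on all patterns with at most $k$ events. From \eqref{TV} and \eqref{expmom} we get $\mathrm{TV}\le Cne^{-k/(8R^2)}\to0$.

On the $l$th interval, $\bar H_\sigma-\bar H_{-\sigma}$ is affine with slope $\pm2\mu k$. Therefore
\[
\ell(H_\sigma,H_{-\sigma})\ge\sum_{l=1}^K\frac{2\mu k}4\Big(\frac{\sigma_l^2}k\Big)^2\ge\frac\mu{2kK}\ge c(\log n)^{-3}.
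\]
This completes the proof.\qed

\section*{References}
{\small\parindent0pt\parskip3pt

{\sc Achab, M., Bacry, E., Ga\"iffas, S., Mastromatteo, I.} and {\sc Muzy, J.-F.} (2018). Uncovering causality from multivariate Hawkes integrated cumulants. {\sl J. Mach. Learn. Res.} {\bf 18}(192), 1--28.

{\sc Cheysson, F.} and {\sc Lang, G.} (2022). Spectral estimation of Hawkes processes from count data. {\sl Ann. Statist.} {\bf 50}, 1722--1746.

{\sc DeVore, R. A.} and {\sc Lorentz, G. G.} (1993). {\sl Constructive Approximation}. Springer, Berlin.

{\sc Donnet, S., Rivoirard, V.} and {\sc Rousseau, J.} (2020). Nonparametric Bayesian estimation for multivariate Hawkes processes. {\sl Ann. Statist.} {\bf 48}, 2698--2727.

{\sc Eichler, M., Dahlhaus, R.} and {\sc Dueck, J.} (2017). Graphical modeling for multivariate Hawkes processes with nonparametric link functions. {\sl J. Time Series Anal.} {\bf 38}, 225--242.

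{\sc Hansen, N. R., Reynaud-Bouret, P.} and {\sc Rivoirard, V.} (2015). Lasso and probabilistic inequalities for multivariate point processes. {\sl Bernoulli} {\bf 21}, 83--143.

{\sc Hardiman, S. J.} and {\sc Bouchaud, J.-P.} (2014). Branching-ratio approximation for the self-exciting Hawkes process. {\sl Phys. Rev. E} {\bf 90}, 062807.

{\sc Hawkes, A. G.} (1971). Spectra of some self-exciting and mutually exciting point processes. {\sl Biometrika} {\bf 58}, 83--90.

{\sc Hawkes, A. G.} and {\sc Oakes, D.} (1974). A cluster process representation of a self-exciting process. {\sl J. Appl. Probab.} {\bf 11}, 493--503.

{\sc Heinrich, P.} and {\sc Kahn, J.} (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. {\sl Ann. Statist.} {\bf 46}, 2844--2870.

{\sc Hengartner, N. W.} (1997). Adaptive demixing in Poisson mixture models. {\sl Ann. Statist.} {\bf 25}, 917--928.

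{\sc Hobby, C. R.} and {\sc Rice, J. R.} (1965). A moment problem in $L_1$ approximation. {\sl Proc. Amer. Math. Soc.} {\bf 16}, 665--670.

{\sc Kirchner, M.} (2017). An estimation procedure for the Hawkes process. {\sl Quant. Finance} {\bf 17}, 571--595.

{\sc Kong, W.} and {\sc Valiant, G.} (2017). Spectrum estimation from samples. {\sl Ann. Statist.} {\bf 45}, 2218--2247.

{\sc Last, G.} and {\sc Penrose, M.} (2018). {\sl Lectures on the Poisson Process}. Cambridge University Press, Cambridge.

{\sc Miao, Z., Kong, W., Vinayak, R. K., Sun, W.} and {\sc Han, F.} (2024). Fisher--Pitman permutation tests based on nonparametric Poisson mixtures with application to single cell genomics. {\sl J. Amer. Statist. Assoc.} {\bf 119}, 394--406.

{\sc Neumann, M. H.} and {\sc Rei\ss, M.} (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. {\sl Bernoulli} {\bf 15}, 223--248. {\tt arXiv:0709.2007}.

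{\sc Qiao, J., Cai, R., Wu, S., Xiang, Y., Zhang, K.} and {\sc Hao, Z.} (2023). Structural Hawkes processes for learning causal structure from discrete-time event sequences. {\sl Proc. IJCAI 2023}.

{\sc Reynaud-Bouret, P.} and {\sc Schbath, S.} (2010). Adaptive estimation for Hawkes processes; application to genome analysis. {\sl Ann. Statist.} {\bf 38}, 2781--2822.

{\sc Shlomovich, L., Cohen, E. A. K., Adams, N.} and {\sc Patel, L.} (2022). Parameter estimation of binned Hawkes processes. {\sl J. Comput. Graph. Statist.} {\bf 31}, 990--1000.

{\sc Tsybakov, A. B.} (2009). {\sl Introduction to Nonparametric Estimation}. Springer, New York.

{\sc Xiang, Y., Qiao, J.} et al. (2024). On the identifiability of Poisson branching structural causal model using probability generating function. {\sl Adv. Neural Inf. Process. Syst.} {\bf 37}.

{\sc Zhou, L.} and {\sc Papadogeorgou, G.} (2022). Bayesian inference for aggregated Hawkes processes. arXiv preprint.

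}
\end{document}
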